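# Lensing of scalarons in $f(R)$ gravity with a self-consistent chameleon mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the wave-optics amplification factor of the scalaron in $f(R)\propto R^{1+\epsilon}$ gravity, with its mass determined by the nonlinear field equation of the lens. For a thin lens made of smooth matter and any number of compact bodies, the usual diffraction integral acquires a dispersive term proportional to the column density of the smooth matter alone. We prove an explicit error bound for this formula, uniform in $\epsilon$, in the source position and in the masses of the bodies. We also prove that the variation of the scalaron mass across a lens of mass $M$ at effective distance $D$ changes the factor by at most $2GM/(3\epsilon D)$, and that this bound is sharp. The millihertz signal previously proposed for compact lenses at $\epsilon\approx10^{-7}$ is therefore absent. For $\epsilon=10^{-19}$, in contrast, a diffuse lens of $3\times10^3M_\odot$ lowers the scalaron amplitude by 46% at 1 mHz, while the tensor modes change by at most $2\times10^{-4}$. For smooth lenses the error bound extends to other $f(R)$ models.

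## I. Introduction

Gravitational waves (GWs) test General Relativity (GR) through their propagation as well as their generation. Metric $f(R)$ gravity is one of the simplest alternatives to GR with an additional propagating mode [1]. This mode, the scalaron, has a mass that grows with the local curvature. Such chameleon behaviour allows viable models to pass local tests [2,3].

In wave optics, lensing is described by a complex amplification factor [4]. Chung and Li [5] proposed to measure a graviton mass through this factor, and a constant mass is also treated in Refs. [6,7]. Sharma *et al.* [8] applied the proposal to the scalaron of $f(R)\propto R^{1+\epsilon}$. For $\epsilon\approx10^{-7}$ and a constant mass near $10^{-15}$ eV, they found that compact lenses of $10^3$–$10^6M_\odot$ give deviations from GR in the LISA band.

The scalaron mass, however, depends on the medium that the wave crosses [9], and the lens is part of that medium. Menadeo, Giardino and Zumalacárregui [10] studied the dispersion of tensor modes in screened theories and noted that the scalar is heavy inside the lens. The closest work to ours is that of Garoffolo and Tasinato [11]. They postulate $(\Box-\xi R)\phi=0$ for the tensor amplitude and insert the Einstein value of $R$. This adds a Laplacian term to the lens potential, as in plasma lensing [12,13]. They analyse an isothermal sphere, including the low frequencies at which the Fresnel approximation fails, and leave additional polarizations for future work.

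For the scalaron one cannot assume the Einstein value of $R$. The curvature solves a nonlinear equation, and it departs from $8\pi G\rho$ in the outskirts of a halo and around every star. We control these departures and obtain three results.

1. The amplification factor of a general lens is given by Eq. (18), with the error bound (19). Compact bodies deflect the scalaron but drop out of the dispersive term. Without such bodies the formula has the form found in Ref. [11], with $\xi=1/(3\epsilon)$. What is new is its derivation from the nonlinear theory, the error bound and the treatment of compact bodies.
2. The effect of a lens of given mass obeys the sharp bound (20).
3. For weak smooth lenses, the scalar and tensor factors satisfy the profile-independent relation (25).

Section II sets up the field of the lens, and Section III derives the diffraction integral. Section IV proves the required estimates on the scalaron mass. Section V applies them to lensing, and Section VI concludes. We use $c=\hbar=1$ and signature $(-,+,+,+)$.

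## II. $f(R)$ gravity and the field of the lens

Let $f_R=df/dR$, $\chi=\ln f_R$ and $\tilde g_{\mu\nu}=e^\chi g_{\mu\nu}$. The metric $\tilde g$ obeys Einstein's equations, sourced by $e^{-\chi}T_{\mu\nu}$ and by a scalar stress built from $(\partial\chi)^2$ and $Rf_R-f$ [1]. The trace of the $f(R)$ field equations is

$$
\tilde\Box\chi=\tfrac13e^{-2\chi}\left(2f-Rf_R+8\pi GT\right).\tag{1}
$$

We take $f=R^{1+\epsilon}/R_c^\epsilon$ with $0<\epsilon\ll1$. A vacuum of constant nonzero curvature would require $Rf_R=2f$, that is, $\epsilon=1$. The background curvature must therefore be supplied by matter.

We place the lens in a medium of density $\bar\rho>0$ and curvature $\bar R=8\pi G\bar\rho$, and normalize $f_R(\bar R)=1$. Then

$$
\chi=\epsilon\ln\frac{R}{\bar R},\qquad m_\phi^2\equiv\frac13\frac{dR}{d\chi}=\frac{R}{3\epsilon}.\tag{2}
$$

Up to a factor $1-\epsilon$, this is the mass formula of Ref. [8], evaluated at the local curvature.

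For a static nonrelativistic lens with $|U|\ll1$ and $|\chi|\ll1$, the scalar stress is a small correction, and

$$
d\tilde s^2=-(1+2U)dt^2+(1-2U)d\mathbf x^2,\qquad\nabla^2U=4\pi G(\rho-\bar\rho).\tag{3}
$$

Equation (1) reduces to the standard weak-field equation [3]

$$
3\nabla^2\chi=R-8\pi G\rho,\tag{4}
$$

in which the dependence of $R$ on $\chi$ is kept nonlinear. Define

$$
n=m_\phi^2(\mathbf x),\qquad s=\frac{8\pi G\rho}{3\epsilon},\qquad\bar m^2=\frac{8\pi G\bar\rho}{3\epsilon}.
$$

Then Eq. (4) becomes the Poisson–Boltzmann equation

$$
\nabla^2\ln n=n-s.\tag{5}
$$

We consider lenses of the form $\rho=\rho_d+\sum_j\rho_j$, with finite excess mass $M=\int(\rho-\bar\rho)\,d^3x$.

- The diffuse part $\rho_d$ is twice continuously differentiable, with $\bar\rho\le\rho_d\le\rho_{\max}$.
- There are finitely many compact bodies. Each $\rho_j\ge0$ is bounded and is supported in a ball of radius $a_j$. The concentric balls $B_j$ of radius $4a_j$ are disjoint.

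No symmetry is assumed. The estimates will involve

$$
\mathcal L=\frac1{4\pi}\int|\nabla^2\ln\rho_d|\,d^3x,\qquad
\Lambda_j=\ln\left(\frac{\rho_{\max}}{\bar\rho}+\frac{12}{\bar m^2a_j^2}\right).\tag{6}
$$

We assume that $\mathcal L$ is finite. It is a length, set by the extent of the diffuse lens, and it does not depend on $\epsilon$. Each $\Lambda_j$ decreases as $\epsilon$ decreases.

## III. Linearized field equations and the diffraction integral

Let $\phi=\delta\chi$, and let $\tilde h_{\mu\nu}$ be the perturbation of $\tilde g$ in Lorenz gauge. To leading order the physical perturbation is $h_{\mu\nu}=\tilde h_{\mu\nu}-g_{\mu\nu}\phi$. Linearizing Eq. (1) gives

$$
(\tilde\Box-m_\phi^2)\phi=\tilde h^{\mu\nu}\tilde\nabla_\mu\tilde\nabla_\nu\chi+\frac{8\pi G}{3}\delta T+O(R,G\rho)\,\phi,\tag{7}
$$

where the last term may carry a factor $\ln(R/\bar R)$.

Every term on the right is of tidal size. The wave accelerates cold matter by $\nabla\phi/2$, so it induces $\delta T=O(\rho\phi)$. By Eq. (4), $\nabla\nabla\chi$ is at most of the order of the curvature of the lens. The part of $\tilde h$ driven by $\phi$ is itself of first order in the lens field, so its feedback is of second order.

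We drop tidal terms, as is standard in wave-optics lensing. The mass term exceeds the Ricci curvature by a factor $1/(3\epsilon)$ and must be kept. The tensor modes then propagate as in GR. A scalaron of frequency $\omega>\bar m$ obeys

$$
\left[\nabla^2+k^2-2(\omega^2+k^2)U-(n-\bar m^2)\right]\phi=0,\qquad k^2=\omega^2-\bar m^2,\tag{8}
$$

where the product $U(n-\bar m^2)$ has been neglected.

Let $\mathbf b$ be the position in the lens plane and $\mathbf b_0$ the point where the unlensed ray crosses it. Define

$$
\Psi(\mathbf b)=2\int U\,dz,\qquad P_\phi(\mathbf b)=\int(n-\bar m^2)\,dz,
$$

with $\Psi$ understood up to an additive constant. By Eq. (8), a ray crossing the lens gains the phase $-[(\omega^2+k^2)\Psi+P_\phi]/(2k)$. The Fresnel–Kirchhoff formula [4] then gives the scalaron amplification factor $F_\phi=F[P_\phi]$, where

$$
F[P]=\frac{k}{2\pi iD}\int d^2b\,\exp\left\{\frac{ik|\mathbf b-\mathbf b_0|^2}{2D}-\frac{i}{2k}\left[(\omega^2+k^2)\Psi+P\right]\right\}.\tag{9}
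$$

Here $D=D_lD_{ls}/D_s$. For a cosmological lens and relativistic scalarons, the distances are angular diameter distances and $\omega$ is the frequency at the lens.

The factor for a constant mass $\bar m$ is $F[0]$. The tensor factor $F_h$ is $F[0]$ with $k=\omega$. As usual, the integral is defined by inserting $e^{-\delta b^2}$ and letting $\delta\to0^+$. Since $|e^{i\alpha}-e^{i\beta}|\le\min(2,|\alpha-\beta|)$, for every $\delta$ and hence in the limit,

$$
|F[P_1]-F[P_2]|\le\frac1{4\pi D}\int\min\left(4k,|P_1-P_2|\right)d^2b.\tag{10}
$$

Equations (5) and (9) define the approximation in which we work. The thin-screen form requires a lens much larger than the wavelength and much smaller than $D$, with negligible ray displacement inside it. It should not be used at arbitrarily low frequency [11]. The bounds derived below are exact consequences of these two equations.

## IV. The scalaron mass inside the lens

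### A. Existence and comparison of solutions

We use the $L^1$ method for monotone elliptic equations [14], in a form that can be proved directly. Put $u=\ln(n/\bar m^2)$ and $\sigma=s-\bar m^2\ge0$. Equation (5) reads

$$
\nabla^2u=N(u)-\sigma,\qquad N(u)=\bar m^2(e^u-1).\tag{11}
$$

Define $u_*$ by $N(u_*)=\sup\sigma$, and choose a constant $K\ge N'$ on $[0,u_*]$. The kernel $Y=e^{-\sqrt Kr}/(4\pi r)$ is positive and has integral $1/K$. For bounded $u$, Eq. (11) is equivalent to

$$
u=Y*\left[g(u)+\sigma\right],\qquad g(u)=Ku-N(u).\tag{12}
$$

On $[0,u_*]$ the slope of $g$ lies between $0$ and $K-\bar m^2$. The right side of Eq. (12) therefore maps the integrable functions with values in $[0,u_*]$ into themselves. It also contracts $L^1$ distances by the factor $1-\bar m^2/K$, so it has a fixed point. The same contraction in the supremum norm, on a larger interval if needed, shows that this is the only bounded solution.

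We conclude that $n\ge\bar m^2$. Integrating Eq. (12) over space gives the sum rule

$$
\int(n-\bar m^2)\,d^3x=\int\sigma\,d^3x=\frac{8\pi GM}{3\epsilon}.\tag{13}
$$

Now let $u_1,u_2$ be integrable functions with values in $[0,u_*]$ that solve Eq. (11) for integrable sources $\sigma_1,\sigma_2$. These sources need not be positive. Write $[x]_+=\max(x,0)$. Since $g$ and $N$ are both nondecreasing,

$$
[g(u_1)-g(u_2)]_+=K[u_1-u_2]_+-[N(u_1)-N(u_2)]_+ .
$$

Since $Y>0$, Eq. (12) gives

$$
[u_1-u_2]_+\le Y*\left([g(u_1)-g(u_2)]_++[\sigma_1-\sigma_2]_+\right).
$$

On integration the terms containing $[u_1-u_2]_+$ cancel, leaving

$$
\int[N(u_1)-N(u_2)]_+\,d^3x\le\int[\sigma_1-\sigma_2]_+\,d^3x.\tag{14}
$$

In particular, adding matter never lowers $n$ anywhere. Adding Eq. (14) to the inequality with the labels exchanged gives the same bound with absolute values on both sides.

### B. Diffuse matter

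Let $s_d=8\pi G\rho_d/(3\epsilon)$, and let $n_d$ solve Eq. (5) with source $s_d$.

The function $u_0=\ln(\rho_d/\bar\rho)$ is integrable and satisfies $N(u_0)=s_d-\bar m^2$. It therefore solves Eq. (11) exactly for the modified source $s_d-\bar m^2-\nabla^2u_0$. Comparing it with the true solution through Eq. (14), we obtain

$$
\int|n_d-s_d|\,d^3x\le4\pi\mathcal L.\tag{15}
$$

Both sides of Eq. (13) diverge as $\epsilon\to0$, but the integrated mismatch (15) stays bounded. We have not assumed that the lens is screened, and the bound includes the outskirts where $n_d$ fails to follow the density.

### C. Compact bodies

By the sum rule, a body of mass $M_j$ adds $8\pi GM_j/(3\epsilon)$ to $\int n\,d^3x$. The part of this that lies outside the bodies is limited by their sizes, whatever their masses. With $\Omega$ the complement of the balls $B_j$, we prove

$$
0\le\int_\Omega(n-n_d)\,d^3x\le16\pi\sum_ja_j\Lambda_j.\tag{16}
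$$

This is a quantitative many-body form of the saturation known as the thin-shell effect [2] and as charge renormalization in electrolytes [15].

*Step 1: a bound near each body.* We use a barrier of Keller–Osserman type [16]. Let $s_{\max}=8\pi G\rho_{\max}/(3\epsilon)$. Take a point at distance $2a_j$ from the centre of body $j$. The open ball of radius $a_j$ about this point meets no body, so $s\le s_{\max}$ there. With $r$ measured from the point, define

$$
W=\frac{(12+s_{\max}a_j^2)\,a_j^2}{(a_j^2-r^2)^2}.
$$

Direct differentiation gives

$$
\nabla^2\ln W=\frac{12a_j^2-4r^2}{(a_j^2-r^2)^2}\le W-s_{\max}.
$$

The function $\ln(n/W)$ tends to $-\infty$ at the boundary of the ball, so it has an interior maximum. At that maximum,

$$
0\ge\nabla^2\ln(n/W)\ge(n-s_{\max})-(W-s_{\max})=n-W.
$$

Hence $n\le W$ throughout the ball. At its centre this gives $n\le s_{\max}+12/a_j^2$.

Set $V=\ln(n/n_d)$. Equation (14) gives $V\ge0$ everywhere. Since $n_d\ge\bar m^2$, we have shown that $V\le\Lambda_j$ on the sphere of radius $2a_j$ about body $j$.

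*Step 2: the flux.* Let $\langle V\rangle(r)$ be the spherical mean of $V$ about body $j$, and put $Q_j(r)=-r^2\,d\langle V\rangle/dr$. For $a_j<r<4a_j$ we have $\nabla^2V=n-n_d\ge0$, so $Q_j$ is nonincreasing there. It follows that

$$
\Lambda_j\ge\langle V\rangle(2a_j)-\langle V\rangle(4a_j)=\int_{2a_j}^{4a_j}\frac{Q_j}{r^2}\,dr\ge\frac{Q_j(4a_j)}{4a_j}.\tag{17}
$$

The sum rule, applied to $n$ and to $n_d$, shows that $\nabla^2V=n-n_d-(s-s_d)$ has zero integral over all space. Therefore

$$
\int_\Omega(n-n_d)\,d^3x=-\sum_j\int_{B_j}\nabla^2V\,d^3x=4\pi\sum_jQ_j(4a_j).
$$

Together with Eq. (17), this proves Eq. (16).

## V. Lensing of scalarons

### A. Amplification factor of a general lens

Let $\Sigma_d=\int(\rho_d-\bar\rho)\,dz$ be the column density of the diffuse matter, and define

$$
\hat F=\frac{k}{2\pi iD}\int d^2b\,\exp\left\{\frac{ik|\mathbf b-\mathbf b_0|^2}{2D}-i\,\frac{\omega^2+k^2}{2k}\,\Psi-i\,\frac{4\pi G\Sigma_d}{3\epsilon k}\right\}.\tag{18}
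$$

Here $\Psi$ is the potential of all the matter. Our main result is that, for every lens of Section II and all $k>0$ and $\mathbf b_0$,

$$
\boxed{\;|F_\phi-\hat F|\le\frac1D\Big[\mathcal L+\sum_j\left(16\,ka_j^2+4a_j\Lambda_j\right)\Big].\;}\tag{19}
$$

To prove it, note that $\hat F=F[\hat P]$ with $\hat P=\int(s_d-\bar m^2)\,dz$. Apply Eq. (10) and split the lens plane into two parts.

The projections of the balls $B_j$ have total area at most $16\pi\sum_ja_j^2$. There we bound the integrand by $4k$, which gives $16k\sum_ja_j^2/D$.

Every other ray lies entirely in $\Omega$. These rays contribute at most

$$
\frac1{4\pi D}\int_\Omega|n-s_d|\,d^3x\le\frac1{4\pi D}\left[\int_\Omega(n-n_d)\,d^3x+\int|n_d-s_d|\,d^3x\right].
$$

Equations (15) and (16) complete the proof.

Inside the projected balls we used only that the transmission has modulus at most one. The bound therefore remains true if the bodies absorb or reflect the wave.

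For a purely diffuse lens the error is at most $\mathcal L/D$, independently of $\epsilon$ and of the frequency. For $k\simeq\omega$, Eq. (18) is the GR integral with

$$
\Psi\to\Psi+\frac{\nabla_\perp^2\Psi_d}{6\epsilon\omega^2},
$$

where $\Psi_d$ is the potential of the diffuse matter. The new term delays a wave packet by $4\pi G\Sigma_d/(3\epsilon\omega^2)$. It acts as a dispersion measure for diffuse mass, including dark matter.

Our numerical examples use $D=1$ Gpc, $\omega/2\pi=1$ mHz and the mean cosmic matter density. This density gives $\bar m\simeq1.2\times10^{-18}\epsilon^{-1/2}\,\mathrm s^{-1}$.

The bound (19) is useful even for a whole galaxy. For $10^{11}$ stars of solar radius and $\epsilon=10^{-19}$, we have $\Lambda_j\simeq40$, and the sum over stars in Eq. (19) is about $4\times10^{-4}$. The stellar surface density thus belongs in $\Psi$ but must be left out of the dispersive term.

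### B. The largest effect of a given mass

Apply Eq. (10) to $P_\phi\ge0$ and $0$, and use the sum rule (13). For every lens of Section II,

$$
\boxed{\;|F_\phi-F[0]|\le\frac{2GM}{3\epsilon D}\;}\tag{20}
$$

The constant $2/3$ cannot be lowered. The Appendix gives a family of Gaussian lenses for which the ratio of the two sides tends to one. Numerically,

$$
\frac{2GM}{3\epsilon D}\simeq0.32\left(\frac{M}{10^3M_\odot}\right)\left(\frac{10^{-19}}{\epsilon}\right)\left(\frac{1\ \mathrm{Gpc}}{D}\right).
$$

At $\epsilon=10^{-7}$, no lens with $M\le10^6M_\odot$ at this distance, compact or diffuse, changes the constant-mass factor by more than about $3\times10^{-10}$. A one percent change in this mass range requires $\epsilon\lesssim3\times10^{-15}$.

### C. Compact lens

Take $\rho_d=\bar\rho$ and a single spherical body of radius $a$. Then $\mathcal L=0$, $\Sigma_d=0$, and $\Psi=4GM\ln b$ for $b>a$. We may use this form of $\Psi$ for $b<a$ as well, because the proof of Eq. (19) did not use the phase there.

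Let $v=k/\omega$, $w=4GM\omega$ and $y=b_0/\sqrt{4GMD}$. Rescaling $b$ by $(w_vD/k)^{1/2}$ turns Eq. (18) into the standard point-mass integral [4]. Up to the overall phase fixed by the constant in $\Psi$,

$$
\hat F=e^{\pi w_v/4}\left(\frac{w_v}{2}\right)^{iw_v/2}\Gamma\left(1-\frac{iw_v}{2}\right){}_1F_1\left(\frac{iw_v}{2};1;\frac{iw_vy_v^2}{2}\right),\tag{21}
$$

$$
w_v=w\,\frac{1+v^2}{2v},\qquad y_v=y\sqrt{\frac{2v^2}{1+v^2}}.\tag{22}
$$

This rescaling reflects the known deflection law for a massive particle or a uniform plasma [7,12]. It differs from the substitution $w\to w/v$ used in Ref. [8].

The new information is that the nonlinear scalaron cloud around the body adds almost nothing to Eq. (21). For $a\le1$ AU, Eq. (19) gives $|F_\phi-\hat F|<2\times10^{-12}$, whatever the mass of the body and the value of $\epsilon$. For a black hole without scalar hair, $P_\phi=0$ and this error is absent.

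The remaining departure from GR is controlled by

$$
\frac{w_v}{w}=1+\frac{\bar m^4}{8\omega^4}+\dots,\qquad\frac{y_v}{y}=1-\frac{\bar m^2}{4\omega^2}+\dots
$$

For $\epsilon=10^{-7}$ we have $\bar m^2/\omega^2\simeq4\times10^{-25}$. An ambient density a million times larger raises this only to $4\times10^{-19}$.

The mass $10^{-15}$ eV of Ref. [8] was obtained for a density of about $2\ \mathrm{g\,cm^{-3}}$, which does not describe the medium around the lens. It also corresponds to a cutoff frequency of 0.24 Hz, so millihertz waves of that mass would not propagate.

### D. Diffuse lens

Consider $\rho=\bar\rho\,[1+Ce^{-r^2/2r_0^2}]$ with the source on the axis. This is the analogue of a Gaussian plasma lens [13]. Define

$$
\nu=\frac{kr_0^2}{D},\qquad p=\frac{2GM}{3\epsilon kr_0^2},\qquad S=\sum_{l=0}^\infty\frac{(-ip)^l}{l!}\,\frac{\nu}{\nu+il}.\tag{23}
$$

The Appendix shows that, for $\ln C\ge3/2$ and $w_v<2\nu$,

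$$
|F_\phi-S|\le\frac{e^pw_v}{2\nu-w_v}+\frac{2r_0(2\ln C)^{3/2}}{D},\qquad|F_h-1|\le\frac{w}{2\nu-w}.\tag{24}
$$

We take $\epsilon=10^{-19}$, inside the range $\epsilon<7.2\times10^{-19}$ quoted by Clifton and Barrow [17], and choose $\nu=p=1$. This corresponds to

$$
r_0\simeq39\ \mathrm{pc},\qquad M\simeq3.1\times10^3M_\odot,\qquad C\simeq8.5\times10^4,\qquad w\simeq3.9\times10^{-4}.
$$

The thin-screen conditions are well satisfied: $kr_0\simeq2.5\times10^7$, and $m_\phi^2/\omega^2<10^{-7}$ everywhere. The first eight terms of the series give $S\simeq0.451-0.293\,i$. Equation (24) then yields

$$
|F_\phi|=0.538\pm0.001,\qquad|F_h-1|<2\times10^{-4}.
$$

An effect of order unity therefore exists in the LISA band at these lens masses. It comes from diffuse matter and from small $\epsilon$.

### E. A relation between the scalar and tensor factors

Consider a purely diffuse lens with $k\simeq\omega$, and work to first order in the lens phase (the Born approximation). The Fresnel kernel in Eq. (18) is the kernel of the operator $E=\exp(iD\nabla_\perp^2/2\omega)$. Hence

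$$
F_h-1=-i\omega\,E\Psi,\qquad\hat F-F_h=-\frac{i}{6\epsilon\omega}\,E\nabla_\perp^2\Psi,
$$

with the right sides evaluated at $\mathbf b_0$. Since $\partial_\omega E=-(iD/2\omega^2)E\nabla_\perp^2$, the lens potential can be eliminated:

$$
\hat F-F_h=\frac{i\omega}{3\epsilon D}\,\frac{\partial}{\partial\omega}\left(\frac{F_h-1}{\omega}\right).\tag{25}
$$

Frequency derivatives of the Born factor have been used in GR to probe lens profiles [18]. Here they relate two polarizations. To this order, and up to the error $\mathcal L/D$, the two factors determine $\epsilon D$ without a model of the lens or knowledge of the source position.

### F. Other $f(R)$ models

Sections IV A and IV B used only that $N$ is increasing, with slope bounded above and away from zero. Consider any model with $f_R\simeq1$ and $0<Rf_{RR}\ll1$ over the relevant range of curvature.

Its weak-field equation has the form (11), with $u=\chi$, $N=(R-\bar R)/3$ and $\sigma=8\pi G(\rho-\bar\rho)/3$. For a smooth lens put $R_0=\bar R+8\pi G(\rho-\bar\rho)$. The argument leading to Eq. (15) gives

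$$
\int|R-R_0|\,d^3x\le3\int|\nabla^2\chi(R_0)|\,d^3x.
$$

Both $R$ and $R_0$ lie in the interval $[\bar R,\sup R_0]$. Let $P_0=\int[m_\phi^2(R_0)-\bar m^2]\,dz$. The mean value theorem and Eq. (10) give

$$
|F_\phi-F[P_0]|\le\frac{3}{4\pi D}\,\max\left|\frac{dm_\phi^2}{dR}\right|\int|\nabla^2\chi(R_0)|\,d^3x,\tag{26}
$$

where the maximum is over that interval. The right side is unchanged when $\chi(R)$ is multiplied by a constant, so it does not depend on the overall strength of the modification. For the power law it equals $\mathcal L/D$. For steeper models, such as that of Ref. [3], it grows with the density contrast.

## VI. Summary and Conclusions

We have determined how a thin lens acts on the scalaron of $R^{1+\epsilon}$ gravity when the scalaron mass is governed by the nonlinear field equation. The amplification factor is given by Eq. (18), with the proved error bound (19). Diffuse matter acts on the scalaron as a dispersive medium. Compact bodies act only through their gravitational potential, up to an error set by their sizes.

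The effect of the varying mass is limited by the sharp bound $2GM/(3\epsilon D)$. This bound and the compact-lens result (21) exclude the millihertz signal proposed in Ref. [8] for $\epsilon\approx10^{-7}$. At $\epsilon=10^{-19}$, a diffuse lens of a few thousand solar masses changes the scalaron amplitude by order unity while leaving the tensor modes almost unchanged.

These results concern propagation in the weak-field, thin-lens approximation, and they are not a detection forecast. Screening also suppresses the emission of scalarons and the response of a detector to them, and we have computed neither. Any forecast that includes those two effects can use Eq. (18) for the propagation between source and detector.

## Appendix: Estimates for the Gaussian lens

**The length $\mathcal L$.** Let

$$
q(r)=-r^2\frac{d\ln\rho}{dr}=\frac{r^3}{r_0^2}\,\frac{1}{1+C^{-1}e^{r^2/2r_0^2}}.
$$

By spherical symmetry, $\mathcal L$ is the total variation of $q$. The function $\ln q$ is concave, and $q$ vanishes at $0$ and at infinity, so $\mathcal L=2\max q$. With $\tau=r^2/2r_0^2$ we have $q\le r_0(2\tau)^{3/2}\min(1,Ce^{-\tau})$. For $\ln C\ge3/2$ this expression is largest at $\tau=\ln C$. Hence

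$$
\mathcal L\le2r_0(2\ln C)^{3/2}.\tag{A1}
$$

**The diffraction integral.** Put $t=b^2/2r_0^2$. Then $\Sigma_d=Me^{-t}/(2\pi r_0^2)$ and $\Psi=2GM\,\mathrm{Ein}(t)$, where $\mathrm{Ein}(t)=\int_0^t(1-e^{-x})\,dx/x$. On the axis, Eq. (18) becomes

$$
\hat F=-i\nu\int_0^\infty dt\,\exp\left[i\nu t-\frac{iw_v}{2}\,\mathrm{Ein}(t)-ipe^{-t}\right].\tag{A2}
$$

Both $e^{-t}$ and $\mathrm{Im}\,\mathrm{Ein}(t)$ are bounded in the first quadrant. With the regulator in place we may therefore rotate the contour to $t=i\tau$, which gives

$$
\hat F=\nu\int_0^\infty d\tau\,\exp\left[-\nu\tau-\frac{iw_v}{2}\,\mathrm{Ein}(i\tau)-ipe^{-i\tau}\right].
$$

For $w_v=0$, expansion in $p$ gives the series $S$. Since $|\mathrm{Ein}(i\tau)|\le\tau$,

$$
|\hat F-S|\le e^p\,\nu\int_0^\infty e^{-\nu\tau}\left(e^{w_v\tau/2}-1\right)d\tau=\frac{e^pw_v}{2\nu-w_v}.
$$

Adding Eqs. (19) and (A1) gives the first inequality in Eq. (24). The second follows by setting $p=0$ and $k=\omega$, which can only increase $\nu$.

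**Sharpness of Eq. (20).** The right side of Eq. (20) equals $p\nu$. From Eq. (A2),

$$
\frac{\hat F-F[0]}{p\nu}=-i\int_0^\infty dt\;e^{i\nu t-iw_v\mathrm{Ein}(t)/2}\;\frac{e^{-ipe^{-t}}-1}{p}.
$$

The integrand is bounded in modulus by $e^{-t}$. By dominated convergence, the ratio tends to $-1$ as $p$, $\nu$ and $w_v$ tend to zero.

These three parameters, together with $kr_0$ and $C$, can be set independently by choosing $\epsilon$, $D$, $M$, $k$ and $\bar\rho$. Hold $C$ fixed and let $p=\nu=w_v\to0$ with $pkr_0\to\infty$. Equations (19) and (A1) give

$$
\frac{|F_\phi-\hat F|}{p\nu}\le\frac{2(2\ln C)^{3/2}}{pkr_0}\to0.
$$

Hence $(F_\phi-F[0])/(p\nu)\to-1$, and the constant in Eq. (20) is optimal.
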